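\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\Hlin}{H_{C_3}^{\rm lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\title[The critical field in domains with corners]{The critical field in domains with corners:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
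We give a short proof of the theorem of Bonnaillie-No\"el and Fournais on the third critical field of the Ginzburg-Landau functional in a planar domain with corners. The analysis of minimizers in earlier proofs is replaced by one inequality, valid for arbitrary configurations, which comes from averaging over gauge transformations. It shows, for every bounded Lipschitz domain $\Omega$ and every $\kappa>2|\Omega|^{1/2}$, that the normal state is the global minimizer whenever it is linearly stable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Type II superconductor placed in an increasing magnetic field eventually passes to the normal state. The field strength $H_{C_3}$ at which this happens has been studied at length for large values of the Ginzburg-Landau parameter $\kappa$, see for instance \cite{BeSt,LuPa,HePa}. For smooth samples, Fournais and Helffer \cite{FH1,FH2} showed that it is given exactly by a linear eigenvalue problem. Right-angled corners were considered in \cite{Jad,Pan}, and the linear problem for other angles in \cite{Bo,BoDa}. Starting from the eigenvalue expansion of \cite{BoDa}, Bonnaillie-No\"el and Fournais \cite{BF} determined $H_{C_3}$ for curvilinear polygons. Our purpose is to give a simpler proof of their result from the same starting point.

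Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, of area $|\Omega|$. With $p_{\bA}=-i\nabla-\bA$, the Ginzburg-Landau energy is
\begin{multline}\label{eq:GL}
{\mathcal E}_{\kappa,H}[\psi,\bA]=\int_\Omega\Big\{|p_{\kappa H\bA}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4\Big\}\,dx\\
+\kappa^2H^2\int_{\R^2}|\curl\bA-1|^2\,dx .
\end{multline}
Here $\kappa,H>0$, $\psi\in W^{1,2}(\Omega;{\mathbb C})$ and $\bA\in\bF+\dot H^1_{\Div}$, where $\bF(x)=\frac12(-x_2,x_1)$ and
$$
\dot H^1_{\Div}=\big\{\ba\in W^{1,2}_{\rm loc}(\R^2;\R^2)\,\big|\,D\ba\in L^2(\R^2),\ \Div\ba=0\big\}.
$$
Adding a constant vector to $\bA$ is a change of gauge. As usual for homogeneous Sobolev spaces in the plane, uniqueness is understood modulo such constants.

The normal state $(0,\bF)$ has energy zero. It could in principle become minimizing and cease to be so several times as $H$ grows, so one considers two critical fields:
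\begin{align*}
\underline H_{C_3}(\kappa)&=\inf\{H>0:(0,\bF)\text{ minimizes }{\mathcal E}_{\kappa,H}\},\\
\overline H_{C_3}(\kappa)&=\inf\{H>0:(0,\bF)\text{ is the only minimizer of }{\mathcal E}_{\kappa,H'}\text{ for all }H'>H\}.
\end{align*}

We turn to the linear problem. For an open set $U\subset\R^2$ and $B\in\R$, the ground state energy of the magnetic Neumann Laplacian is
$$
\lambda_{1,U}(B)=\inf\Big\{\int_U|p_{B\bF}u|^2\,dx\;\Big|\;\|u\|_{L^2(U)}=1,\ p_{B\bF}u\in L^2(U)\Big\}.
$$
We abbreviate $\lambda_1=\lambda_{1,\Omega}$. If $\Gamma_\alpha$ is an infinite sector of opening $\alpha$, we put $\mu_1(\alpha)=\lambda_{1,\Gamma_\alpha}(1)$. The value for the half-plane is $\Theta_0=\mu_1(\pi)$.

\begin{definition}[cf.\ \cite{Gr}]~\\
A bounded domain is a curvilinear polygon if, near each boundary point, a $C^\infty$ diffeomorphism identifies it with a half-plane, a quadrant or the complement of a closed quadrant. We write $\Sigma$ for the set of its vertices and $\alpha_{\mathsf s}$ for the interior angle at $\mathsf s\in\Sigma$.
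\end{definition}

\begin{assumption}\label{ass}~\\
$\Omega$ is a curvilinear polygon with at least one vertex, and every $\mathsf s\in\Sigma$ satisfies $0<\alpha_{\mathsf s}<\pi$ and $\mu_1(\alpha_{\mathsf s})<\Theta_0$. We set $\Lambda_1=\min_{\mathsf s\in\Sigma}\mu_1(\alpha_{\mathsf s})$.
\end{assumption}

\begin{remark}~\\
By a recent result of Kachmar and Sundqvist \cite{KS}, the inequality $\mu_1(\alpha)<\Theta_0$ holds for every $\alpha\in(0,\pi)$. We will not need this.
\end{remark}

The result to be proved is the following.

\begin{theorem}[Bonnaillie-No\"el and Fournais {\cite[Theorem 1.4]{BF}}]\label{thm:main}~\\
Let $\Omega$ be bounded and simply connected, and let Assumption~\ref{ass} hold. There is $\kappa_0>0$ such that, for every $\kappa\geq\kappa_0$, exactly one $H=\Hlin(\kappa)>0$ satisfies $\lambda_1(\kappa H)=\kappa^2$, and
\begin{equation}\label{eq:equal}
\underline H_{C_3}(\kappa)=\overline H_{C_3}(\kappa)=\Hlin(\kappa).
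\end{equation}
Moreover, there are real numbers $\eta_1,\eta_2,\dots$ such that, for every $N\geq1$,
\begin{equation}\label{eq:expansion}
\Hlin(\kappa)=\frac{\kappa}{\Lambda_1}\Big(1+\sum_{j=1}^N\eta_j\kappa^{-j}+{\mathcal O}(\kappa^{-N-1})\Big)\quad\text{as }\kappa\to\infty .
\end{equation}
\end{theorem}

The difficulty lies in \eqref{eq:equal}. When $\lambda_1(\kappa H)\geq\kappa^2$, one must rule out that the induced potential $\ba=\kappa H(\bA-\bF)$ makes the energy negative. The Cauchy-Schwarz inequality bounds the possible gain by $C\kappa\|\curl\ba\|_2\|\psi\|_2\|\psi\|_4$, while the last two terms of \eqref{eq:GL} cost at least $\sqrt2\,\kappa\|\curl\ba\|_2\|\psi\|_4^2$. These are of the same order in $\kappa$, so a small factor has to be found.

The earlier proofs that we know find it by showing that minimizers concentrate on a small set, so that $\|\psi\|_2\ll\|\psi\|_4$; see \cite{FH1,BF,FH3,As} and the monograph \cite{FHbook}. The most economical version is that of \cite[Sections 3, 4.1 and 5]{BF} and \cite[Section 2]{FH3}. It avoids exponential decay estimates, but uses the Ginzburg-Landau equations, the maximum principle, an a priori bound $H={\mathcal O}(\kappa)$ in the spirit of \cite{GP}, and a weak decay estimate away from the boundary.

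We need none of these, nor the existence of minimizers. A constant potential can be removed by a change of gauge, and a slowly varying one can almost be removed by an average of such changes. This improves the factor $\kappa$ in the gain to $\sqrt\kappa$, for \emph{every} $\psi$, and leads to the following statement.

\begin{theorem}\label{thm:lower}~\\
Let $\Omega\subset\R^2$ be any bounded Lipschitz domain. If $\kappa,H>0$ and $\lambda_1(\kappa H)\geq\kappa^2$, then
\begin{equation}\label{eq:lower}
{\mathcal E}_{\kappa,H}[\psi,\bA]\geq\frac\kappa2\big(\kappa-2|\Omega|^{1/2}\big)\int_\Omega|\psi|^4\,dx
\end{equation}
for all $\psi\in W^{1,2}(\Omega)$ and all $\bA\in\bF+\dot H^1_{\Div}$.
\end{theorem}

Section~\ref{sec:linear} treats the linear problem, following \cite{FH1,BF} with small simplifications. It uses the eigenvalue expansion of \cite{BoDa}, which is also quoted in \cite{BF} and is our only input beyond textbook analysis. Sections~\ref{sec:basic} and~\ref{sec:nonlinear} prove Theorem~\ref{thm:lower} and use no spectral asymptotics. Section~\ref{sec:proof} combines the two parts. The further results of \cite{BF}, on minimizers below the critical field, are not discussed here.

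Norms $\|\cdot\|_q$ of expressions containing a wave function are taken over $\Omega$, and all others over $\R^2$. Vectors and matrices carry the Euclidean norm, so that $|D\bb|^2=|\partial_1\bb|^2+|\partial_2\bb|^2$.

\section{The linear problem}\label{sec:linear}

\subsection{Monotonicity for large fields}~\\
Assumption~\ref{ass} is in force throughout this section. We first recall the result of Bonnaillie-No\"el and Dauge.

\begin{theorem}[{\cite[Theorem 7.1]{BoDa}}]\label{thm:BoDa}~\\
There are real numbers $m_1,m_2,\dots$ such that, for every $N\geq1$,
\begin{equation}\label{eq:BoDa}
\lambda_1(B)=B\Big(\Lambda_1+\sum_{j=1}^Nm_jB^{-j/2}+{\mathcal O}\big(B^{-(N+1)/2}\big)\Big)\quad\text{as }B\to+\infty .
\end{equation}
\end{theorem}

In \cite{BoDa} the expansion is written for $(-ih\nabla-\bF)^2$, whose lowest eigenvalue is $h^2\lambda_1(1/h)$.

Note that $\Lambda_1>0$. Indeed, a sector of opening $\alpha<\pi$ is tiled by translates of a parallelogram $P$, and a translation changes $\bF$ only by a gauge. Hence $\mu_1(\alpha)\geq\lambda_{1,P}(1)$. The last infimum is attained, by compactness. It is positive because the two components of $p_{\bF}$ have commutator $i$, so that $p_{\bF}u=0$ forces $u=0$.

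\begin{proposition}\label{prop:mono}~\\
For large $\kappa$, the equation $\lambda_1(\kappa H)=\kappa^2$ has exactly one positive solution $\Hlin(\kappa)$, and
\begin{equation}\label{eq:halfline}
\{H>0:\lambda_1(\kappa H)\geq\kappa^2\}=[\Hlin(\kappa),\infty).
\end{equation}
\end{proposition}

\begin{proof}~\\
The argument is that of \cite{FH1}, with concavity in place of analytic perturbation theory. Let $M=\sup_\Omega|\bF|^2$. For $\|u\|_2=1$, the expression $\|p_{B\bF}u\|_2^2-MB^2$ is a polynomial of degree at most two in $B$, in which $B^2$ has coefficient $\|\bF u\|_2^2-M\leq0$. Taking the infimum over $u$, we see that $\lambda_1(B)-MB^2$ is concave on $\R$. Thus $\lambda_1$ is continuous, and
$$
\frac{\lambda_1(B+s)-\lambda_1(B)}{s}\geq\frac{\lambda_1(B+\varepsilon)-\lambda_1(B)}{\varepsilon}-M\varepsilon\qquad\text{for }0<s\leq\varepsilon .
$$
Fix $\varepsilon=\Lambda_1/(2M)$. By \eqref{eq:BoDa} with $N=2$, the right side tends to $\Lambda_1/2>0$ as $B\to\infty$. So $\lambda_1$ is strictly increasing on some half-line $[B_0,\infty)$ with $B_0>0$, and it tends to infinity. Both claims follow as soon as $\kappa^2>\max_{[0,B_0]}\lambda_1$.
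\end{proof}

\subsection{Asymptotics of $\Hlin$}

\begin{lemma}\label{lem:inverse}~\\
The function $\Hlin$ has an expansion of the form \eqref{eq:expansion}.
\end{lemma}

\begin{proof}~\\
Put $z=(\kappa\Hlin(\kappa))^{-1/2}$. Since $\lambda_1$ is locally bounded, $z\to0$ as $\kappa\to\infty$. Fix $N$. By \eqref{eq:BoDa}, the equation $\lambda_1(z^{-2})=\kappa^2$ gives
$$
\kappa^{-1}=f(z)+{\mathcal O}(z^{N+2}),\qquad f(z):=z\Big(\Lambda_1+\sum_{j=1}^Nm_jz^j\Big)^{-1/2}.
$$
In particular $z={\mathcal O}(\kappa^{-1})$. Near $0$, the function $f$ has a real analytic inverse, of the form $w\mapsto\Lambda_1^{1/2}w\,\varphi(w)$ with $\varphi(0)=1$. Therefore $\kappa z=\Lambda_1^{1/2}\varphi(\kappa^{-1})+{\mathcal O}(\kappa^{-N-1})$, and
$$
\Hlin(\kappa)=\frac{\kappa}{(\kappa z)^2}=\frac\kappa{\Lambda_1}\Big(\varphi(\kappa^{-1})^{-2}+{\mathcal O}(\kappa^{-N-1})\Big).
$$
Taylor's formula for $\varphi^{-2}$ yields \eqref{eq:expansion}. The coefficients of such an expansion are unique, so they do not depend on $N$.
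\end{proof}

\section{Two basic estimates}\label{sec:basic}

In this section and the next, $\Omega$ is an arbitrary bounded Lipschitz domain. Its regularity serves only to ensure that $W^{1,2}(\Omega)\subset L^4(\Omega)$.

\subsection{Averaging over gauges}~\\
A constant potential $\xi$ is removed by the factor $e^{-i\xi\cdot x}$. For a variable potential $\bb$ we use all these factors at once, with a Gaussian weight centered at $\xi=\bb(x)$.

This is a coherent state construction. Closely related families are used in density functional theory to build mixed states with a prescribed current \cite{TKH,CLT}, and the underlying idea goes back to the universal connections of \cite{NR}. For $\bb$ a multiple of $\bF$, the lemma below expresses the Lipschitz continuity of a spectral edge with respect to the field, for which see \cite{Be,Co}.

\begin{lemma}\label{lem:average}~\\
For all $B\in\R$, $\bb\in C^1(\R^2;\R^2)$ and $\psi\in W^{1,2}(\Omega)$,
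\begin{equation}\label{eq:average}
\lambda_1(B)\|\psi\|_2^2\leq\|p_{B\bF+\bb}\psi\|_2^2+\sqrt2\,\|\psi\|_2\,\|\psi\,D\bb\|_2 .
\end{equation}
\end{lemma}

\begin{proof}~\\
For $\sigma>0$ let $g(\zeta)=(2\pi\sigma)^{-1/2}e^{-|\zeta|^2/(4\sigma)}$. Then $g^2$ is a probability density on $\R^2$ with mean zero and covariance $\sigma I$. For $\xi\in\R^2$ define $u_\xi\in W^{1,2}(\Omega)$ by
$$
u_\xi(x)=e^{-i\xi\cdot x}\,g\big(\xi-\bb(x)\big)\,\psi(x).
$$
Writing $\zeta=\xi-\bb(x)$, we find for $j=1,2$ that
$$
(p_{B\bF}u_\xi)_j=e^{-i\xi\cdot x}g(\zeta)\Big[(p_{B\bF+\bb}\psi)_j-\Big(\zeta_j+\frac{i}{2\sigma}\,\zeta\cdot\partial_j\bb\Big)\psi\Big].
$$
We take the squared modulus and integrate in $\xi$, with $x$ fixed. The cross term is linear in $\zeta$ and so has mean zero. Summing over $j$, we get
$$
\int_{\R^2}|p_{B\bF}u_\xi|^2\,d\xi=|p_{B\bF+\bb}\psi|^2+\Big(2\sigma+\frac{|D\bb|^2}{4\sigma}\Big)|\psi|^2 .
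$$
Also $\int_{\R^2}|u_\xi|^2\,d\xi=|\psi|^2$. Integrating the inequality $\lambda_1(B)\|u_\xi\|_2^2\leq\|p_{B\bF}u_\xi\|_2^2$ in $\xi$ therefore gives, by Tonelli's theorem,
$$
\lambda_1(B)\|\psi\|_2^2\leq\|p_{B\bF+\bb}\psi\|_2^2+2\sigma\|\psi\|_2^2+\frac1{4\sigma}\|\psi\,D\bb\|_2^2 .
$$
Taking the infimum over $\sigma>0$ proves \eqref{eq:average}.
\end{proof}

\subsection{Splitting the induced potential}~\\
The energy controls $D\ba$ only in $L^2$, so we will apply Lemma~\ref{lem:average} to the low frequencies of $\ba$. The bounds required for this are standard Bernstein inequalities.

\begin{lemma}\label{lem:split}~\\
Let $\ba\in\dot H^1_{\Div}$, $R>0$ and $c=(4\pi)^{-1/4}$. Then $\|D\ba\|_2=\|\curl\ba\|_2$, and there is $\bb\in C^\infty(\R^2;\R^2)$ such that
$$
\|D\bb\|_4\leq cR^{1/2}\|\curl\ba\|_2,\qquad\|\ba-\bb\|_4\leq cR^{-1/2}\|\curl\ba\|_2 .
$$
\end{lemma}

\begin{proof}~\\
We use the unitary Fourier transform. Since $\partial_1\partial_2\ba=\partial_2\partial_1\ba$, we can write $\widehat{\partial_j\ba}(k)=ik_j\bv(k)$ for a measurable function $\bv$. The condition $\Div\ba=0$ reads $k\cdot\bv=0$. Hence $|\widehat{\curl\ba}|=|k|\,|\bv|=|\widehat{D\ba}|$, which gives the first claim.

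Define a real vector field $\br\in W^{1,2}(\R^2)$ by $\widehat\br=1_{\{|k|>R\}}\bv$, and let $\bb=\ba-\br$. Then $\widehat{D\bb}=1_{\{|k|\leq R\}}\widehat{D\ba}$ has compact support, so $\bb$ is smooth. The Hausdorff-Young inequality $\|f\|_4\leq(2\pi)^{-1/2}\|\widehat f\|_{4/3}$ holds for vector-valued $f$, as one sees by applying Plancherel's theorem to $|f|^2$ and then Young's convolution inequality. Together with H\"older's inequality it gives
\begin{align*}
\|D\bb\|_4&\leq(2\pi)^{-1/2}\Big(\int_{|k|\leq R}dk\Big)^{1/4}\|D\ba\|_2=cR^{1/2}\|D\ba\|_2,\\
\|\br\|_4&\leq(2\pi)^{-1/2}\Big(\int_{|k|>R}\frac{dk}{|k|^4}\Big)^{1/4}\|D\ba\|_2=cR^{-1/2}\|D\ba\|_2 .\qedhere
\end{align*}
\end{proof}

\section{The non-linear lower bound}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]~\\
Put $B=\kappa H$, $\ba=B(\bA-\bF)$, $t=\|\curl\ba\|_2$ and $X=\|p_{B\bF+\ba}\psi\|_2$. As in \cite{FH1,BF}, the quantity to be estimated is $\Delta=\kappa^2\|\psi\|_2^2-X^2$, because
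\begin{equation}\label{eq:energy}
{\mathcal E}_{\kappa,H}[\psi,\bA]=\frac{\kappa^2}2\|\psi\|_4^4+t^2-\Delta .
\end{equation}
Let $\bb$ be given by Lemma~\ref{lem:split} with $R=\kappa$, and set
$$
Y=\min\big\{\|p_{B\bF+\bb}\psi\|_2,\ \kappa\|\psi\|_2\big\}.
$$
Then
\begin{equation}\label{eq:low}
\kappa^2\|\psi\|_2^2-Y^2\leq\sqrt2\,\|\psi\|_2\,\|\psi\,D\bb\|_2 .
\end{equation}
This is trivial if $Y=\kappa\|\psi\|_2$, and otherwise follows from Lemma~\ref{lem:average} and the hypothesis $\lambda_1(B)\geq\kappa^2$. Next, the triangle inequality gives $Y-X\leq\|(\ba-\bb)\psi\|_2$, whence
\begin{equation}\label{eq:high}
Y^2-X^2\leq2Y(Y-X)\leq2\kappa\|\psi\|_2\,\|(\ba-\bb)\psi\|_2 .
\end{equation}
We add \eqref{eq:low} and \eqref{eq:high}, and use H\"older's inequality and Lemma~\ref{lem:split}. Since $(\sqrt2+2)c=1.81\ldots<2$, we obtain
\begin{align*}
\Delta&\leq\big(\sqrt2\,\|D\bb\|_4+2\kappa\|\ba-\bb\|_4\big)\|\psi\|_2\|\psi\|_4\\
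&\leq2\sqrt\kappa\;t\,\|\psi\|_2\|\psi\|_4\\
&\leq t^2+\kappa\|\psi\|_2^2\|\psi\|_4^2\\
&\leq t^2+\kappa|\Omega|^{1/2}\|\psi\|_4^4 .
\end{align*}
In view of \eqref{eq:energy}, this is \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\kappa>2|\Omega|^{1/2}$ and $H>0$. We distinguish two cases.

If $\lambda_1(\kappa H)<\kappa^2$, choose $u\in W^{1,2}(\Omega)$ with $\|p_{\kappa H\bF}u\|_2^2<\kappa^2\|u\|_2^2$. For small $s>0$,
$$
{\mathcal E}_{\kappa,H}[su,\bF]=s^2\big(\|p_{\kappa H\bF}u\|_2^2-\kappa^2\|u\|_2^2\big)+\frac{\kappa^2s^4}{2}\|u\|_4^4<0,
$$
so $(0,\bF)$ is not a minimizer.

If $\lambda_1(\kappa H)\geq\kappa^2$, Theorem~\ref{thm:lower} shows that the energy is non-negative and can vanish only when $\psi=0$. A configuration of zero energy then also has $\curl(\bA-\bF)=0$, so $\bA-\bF$ is constant by Lemma~\ref{lem:split}. Thus $(0,\bF)$ is the unique minimizer.

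Now take $\kappa_0>2|\Omega|^{1/2}$ so large that Proposition~\ref{prop:mono} applies for $\kappa\geq\kappa_0$. It gives the existence and uniqueness of $\Hlin(\kappa)$. By \eqref{eq:halfline}, the first case occurs for $H<\Hlin(\kappa)$ and the second for $H\geq\Hlin(\kappa)$. This proves \eqref{eq:equal}, and \eqref{eq:expansion} is Lemma~\ref{lem:inverse}.
\qed

\begin{remark}~\\
The two cases above were settled for every bounded Lipschitz domain and every $\kappa>2|\Omega|^{1/2}$; the corners enter only through Theorem~\ref{thm:BoDa}. For the unit disc, L\'ena and Sundqvist \cite{LS} have established \eqref{eq:halfline} for all $\kappa>0$. Combined with their result, our argument gives \eqref{eq:equal} in the unit disc for all $\kappa>2\sqrt\pi$.
\end{remark}

\end{document}
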